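# An asymptotic solution to all orders of large-$N$ QCD and $\mathcal N=1$ SUSY YM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an ultraviolet asymptotic solution of massless large-$N$ QCD, in terms of glueball and meson propagators, for all the connected Euclidean correlators of any finite family of gauge-invariant operators of integer spin. It agrees with renormalization-group improved perturbation theory to every order in the running coupling and in $1/N$, with operator mixing included. It is realized by local Hermitian operators in a positive-metric Fock space, and it exists for every spectrum that obeys a mild bound on its gaps. This extends the two- and three-point solution proposed by Bochicchio. It also shows that the Euclidean asymptotics does not determine the $S$-matrix. Under a dispersion relation with bounded rescaled residues, however, the averaged three-point couplings of any spin are unique, and they vanish in the open decay channels. In the scalar sector we give them in closed form. They differ from the one-loop triangle proposed earlier. The results apply equally to $\mathcal N=1$ SUSY YM.

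## 1 Introduction and results

A confining gauge theory has two descriptions at large $N$ [1]. At short distances it is a weakly coupled theory of gluons and quarks. At every distance it is expected to be a weakly coupled theory of infinitely many glueballs and mesons. An asymptotic solution, in the sense of Bochicchio [2], is a set of correlators written in the second language that agrees in the ultraviolet (UV) with those computed in the first.

The solution of [2] builds on the asymptotic theorem for two-point correlators [3]. It covers the three-point correlators of scalars and spin-1 currents that do not vanish in the free limit, and some contributions to multi-point correlators, with leading and next-to-leading logarithmic accuracy. It also predicts a three-glueball amplitude, given by a one-loop triangle of massive propagators. That loop has two-particle cuts, which should be absent at leading order in $1/N$.

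Later work treated operator mixing in two-point correlators [4] and computed the UV asymptotics of multi-point correlators of twist-2 operators, including nonplanar terms [5]. The multi-point results are written in terms of gluon propagators. On the hadronic side, Migdal [6] proposed a meromorphization of planar perturbation theory and carried it out for the conformal three-point vertex. There, as in hard-wall models [7], the masses are tied to zeros of Bessel functions. We know of no earlier construction of all the correlators by local operators with a prescribed discrete spectrum.

We set $\Lambda_{QCD}=1$. Let $\mathcal O$ be a finite family of Hermitian single-trace operators or quark bilinears, closed under mixing, in a real tensor representation $V$ of the Lorentz group. Each operator contains at least two field strengths or fermions. Hence one of Lorentz type $(j,\bar j)$ has canonical dimension $D\ge\max(3,j+\bar j+2)$. With two-point correlators normalized to order one, the connected correlators are
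$$G^{(r)}=\sum_{k\ge r-2}\kappa^kG^{(r,k)},$$
where $\kappa=1/N$, or $\kappa=N^{-1/2}$ if quark bilinears occur. We make three assumptions.

**(A1) Perturbation theory.** For distinct Euclidean points $x=(x_1,\dots,x_r)$ put $|x|^2=\sum_{i<j}x_{ij}^2$. The Callan–Symanzik equation gives, for $|x|=1$ and $\lambda\to0$, formal expansions
$$\lambda^{\Sigma}G^{(r,k)}(\lambda x)\sim\sum_{i\ge0}L^{-\delta_i}(\log L)^{\delta_i'}F_i(x),\qquad L=\log\frac1\lambda,\quad \operatorname{Re}\delta_i\to+\infty, \tag{1.1}$$
where $\Sigma$ is the total canonical dimension of the component considered. We use only two standard properties. The $F_i$, which are combinations of renormalized Feynman integrals, are real analytic. The series has the *symmetries of a correlator*: Euclidean covariance, permutation symmetry and Hermiticity. All asymptotic statements are locally uniform in $x$.

**(A2) Unitarity.** The series for $G^{(2,0)}$ is the expansion of a Källén–Lehmann integral with positive semidefinite measure. Eq. (3.2) states this precisely.

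**(A3) Spectrum.** For each spin contained in $V$ we are given masses $0<m_1\le m_2\le\dots\to\infty$ with
$$\frac{m_{n+1}-m_n}{m_n}=O\big((\log m_n)^{-a}\big)\qquad\text{for every }a. \tag{1.2}$$
This allows linear or quadratic growth of $m_n^2$, and any degeneracy.

**Theorem 1.** *Under (A1)–(A3) there is a formal series*
$$\mathcal O=\varphi+\sum_{k\ge1}\kappa^kW^{(k)} \tag{1.3}$$
*in the free fields $\phi_n$ of the given particles, with the following properties.*

1. *$\varphi$ is linear, and $W^{(k)}$ is a convergent series of Wick monomials of degree at most $k+1$ in the $\phi_n$ and their derivatives. These fields are Hermitian, Poincaré covariant, mutually local, and strictly localizable in the sense of Jaffe [8].*
2. *For every $r\ge2$ and every $k$, the correlator $G^{(r,k)}$ of (1.3) has the complete expansion (1.1).*
3. *At leading order, $k=r-2$, the correlator is a sum of tree graphs, each with only simple one-particle poles in momentum space.*

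The nonlinear terms have the size that large-$N$ counting assigns to the creation of several hadrons from the vacuum.

**Corollary.** *The $S$-matrix of this solution is trivial. At leading order there are also solutions with the same asymptotics that contain any finite set of further massive particles of integer spin, with arbitrary couplings to $\mathcal O$ and with the tree amplitudes of an arbitrary polynomial Lagrangian.*

Thus a prediction for the $S$-matrix needs more input than (1.1). For three-point couplings a growth condition suffices. With $\mu_i$ denoting squared masses, let
$$H(\mu)=2(\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_1)-\mu_1^2-\mu_2^2-\mu_3^2 .$$
The cone $\mathcal C=\{\mu_i\ge0,\ H\ge0\}$ consists of the triples whose masses form a triangle. Outside it, one particle can decay into the other two. We write $H_+^\beta$ for $H^\beta$ on $\mathcal C$, extended by zero.

**Theorem 2.** *Let a leading-order three-point correlator obey a triple dispersion relation with finitely many subtractions, Eq. (5.3), and have a free UV limit, Eq. (5.4).*

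1. *For any integer spins, if the rescaled triple-pole residues (5.5) are bounded as tempered distributions, then they converge. The limit is given by Eq. (5.7), and it is supported in $\mathcal C$.*
2. *For a scalar operator with free limit $C_3(x_{12}^2x_{23}^2x_{31}^2)^{-D/2}$, $C_3\neq0$, the limit is $C_3\varrho_D$, where*
$$\varrho_D(\mu)=\frac{4^{4-3D/2}\,\pi^3}{\Gamma(3D-5)\,\Gamma(D/2)^3}\,\big(\partial_{\mu_1}\partial_{\mu_2}\partial_{\mu_3}\big)^{D/2-1}H_+^{(3D-7)/2}. \tag{1.4}$$
3. *For every spectrum obeying (1.2), this limit is attained by a linear operator and a cubic Lagrangian without derivatives. The resulting correlator agrees with perturbation theory up to a relative error $O(1/L)$.*
4. *The scalar triangle amplitude of [2], with the decay constants used there, cannot be the coupling of such a correlator.*

Two ingredients of Theorem 2 have precedents. Cohen and Werbos [9] equated averaged meson couplings with the triple discontinuity of a quark loop, assuming quark–hadron duality. Barvinsky and Vilkovisky [10] found that the spectral masses of massless one-loop vertices form a triangle. We derive the duality from Euclidean data, and realize it for a general spectrum.

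Section 2 discusses the scope of these results. Sections 3 and 4 prove Theorem 1 and the Corollary. Sections 5 and 6 prove Theorem 2. Section 7 contains the estimates used in section 4. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

## 2 Conclusions and outlook

The existence problem posed in [2] has a solution for any number of points, any integer spin and any logarithmic accuracy. No correlator is required to be nonzero in the free limit, so $\operatorname{Tr}F^2$ is included. The mechanism is that hadrons of mass $m$ can reproduce a prescribed correlator at distances near $1/m$ with a number of derivatives that grows only as a power of $\log m$.

The same mechanism destroys uniqueness. Agreement with Euclidean perturbation theory, even to all orders, is compatible with the absence of scattering. Theorem 2 identifies an input that restores predictivity. Its selection rule concerns signed averages, so it does not say that individual widths vanish.

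The results have the following limits.

- They determine no masses, and the series in $\kappa$ is formal.
- The agreement is Euclidean and at separated points. Ward identities and internal symmetries hold only asymptotically.
- The fields of Theorem 1 are local, but we do not claim that they are tempered. By Theorem 2, a solution with $C_3\ne0$ and no cubic couplings needs infinitely many subtractions.
- The hypotheses of Theorem 2 are not derived from the QCD Lagrangian. Within them we prove existence only for scalars, with the accuracy sought in [2].

The next open problem is to construct a polynomially bounded four-point correlator with only one-particle poles and with the asymptotics (1.1).

## 3 Two-point correlators of any spin

Decompose each operator under the rotations that fix a timelike momentum. Label the irreducible components by $\nu$, with spin $s_\nu$ and canonical dimension $D_\nu$. We describe a free particle of spin $s$ by a symmetric, traceless, transverse tensor field.

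The inclusion of the component $\nu$ into $V$, and the projection onto it, are rotation-invariant tensors. They are therefore built from the metric, the $\epsilon$ tensor and the momentum, and they extend to real, covariant, homogeneous polynomials $\iota_\nu(p)$ and $\pi_\nu(p)$. Multiplying $\iota_\nu\pi_\nu$ by a sign and a power of $p^2$, we get matrices $P_\nu$, homogeneous of a common degree $2w$, with
$$\sum_\nu P_\nu(p)=(p^2)^w\,\mathbf 1_V . \tag{3.1}$$

For a free field $\phi$ of mass $m$ and spin $s_\nu$, put $\phi^\nu=\iota_\nu(\partial/m)\phi$. Let $\mathcal K_{\nu\nu'}(m,x)=\langle\phi^\nu(x)\phi^{\nu'}(0)\rangle$. Assumption (A2) says that the series for $G^{(2,0)}$ is the expansion of
$$\sum_{s_\nu=s_{\nu'}}\int_1^\infty\mathcal K_{\nu\nu'}(m,x)\,d\sigma_{\nu\nu'}(m),\qquad \sigma_{\nu\nu}([1,M])\le CM^{2D_\nu-2}(\log 2M)^C, \tag{3.2}$$
with $\sigma$ real, symmetric and positive semidefinite.

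Let $\Delta_\mu$ be the Euclidean scalar propagator of squared mass $\mu$. For $x\ne0$ the field equation reduces $\mathcal K_{\nu\nu'}$ to harmonic polynomials in $\partial/m$ acting on $\Delta_{m^2}$. By covariance their degree is at most $j+\bar j+j'+\bar j'\le\Sigma-4$, where $\Sigma=D_\nu+D_{\nu'}$. Hence
$$|\mathcal K_{\nu\nu'}|+|m\partial_m\mathcal K_{\nu\nu'}|\le Cm^2(m|x|)^{2-\Sigma}e^{-cm|x|}. \tag{3.3}$$

Suppose that spin $s$ occurs $n_s$ times in $V$. From its spectrum select levels above $4$, each time taking the first one that exceeds the previous choice by at least $1$. Distribute them cyclically into $n_s+1$ towers, each of which still obeys (1.2). Call one of them the *main tower*, and assign an *auxiliary tower* to each $\nu$ of spin $s$. The remaining levels are left uncoupled.

Cut $[1,\infty)$ into consecutive intervals $I$, each containing $n_s$ main levels. Positivity lets us write $\sigma_{\nu\nu'}(I)=\sum_{m_n\in I}f_{n\nu}f_{n\nu'}$ with real $f_{n\nu}$. Define
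$$\varphi=\sum_{n\ \rm main}\sum_\nu f_{n\nu}\phi_n^\nu+\sum_\nu\ \sum_{n\ \text{in tower }\nu}\phi_n^\nu . \tag{3.4}$$

The first sum reproduces (3.2), except that each mass has been moved within its interval. By (1.2), (3.2) and (3.3), for every $a$ the error is at most
$$C_a|x|^{-\Sigma}\sum_{M=1,2,4,\dots}(\log 2M)^{-a}(M|x|)^2e^{-cM|x|}=O\big(|x|^{-\Sigma}\,|\log|x||^{-a}\big).$$
The second sum contributes $O(|x|^{2-\Sigma})$, because $\sum_n m_n^{4-2D_\nu}$ converges on an auxiliary tower. Thus $\langle\varphi\varphi\rangle$ has the required expansion.

The auxiliary towers serve the following purpose. Let $\phi_n$ belong to tower $\nu$, and let $v\in V\otimes\mathbb C$. Contract $\varphi(y)$ with the field $(\pi_\nu(-\partial)v)\cdot\phi_n$ at the origin. Up to a sign and a power of $m_n$, the result is
$$P_\nu(-i\partial)\Delta_{m_n^2}(y)\,v,\qquad y\neq0. \tag{3.5}$$
Every derivative of (3.5), and every finite linear combination of such terms, is therefore the contraction of $\varphi$ with a local linear field.

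## 4 Multi-point correlators to all orders

We use one class of operators and one class of functions.

A series $W=\sum_{q\ge2}W_q$ is *admissible* if the $W_q$ are Wick polynomials of uniformly bounded degree, without constant term, and if for some $c$:

- the masses in $W_q$ lie in $[2^q,q^c2^q]$;
- each field in $W_q$ carries at most $q^c$ derivatives;
- the moduli of the coefficients of $W_q$ add up to at most $e^{q^c}$.

The field (3.4) is admissible.

Put $d=\min_{i<j}|x_{ij}|$ and $\ell=\log(1/d)$. A smooth translation-invariant function of distinct points is *regular* if, for some $a$ and all $\alpha$,
$$|\partial^\alpha F(x)|\le e^{\ell^a}(\ell^a/d)^{|\alpha|}\,|\alpha|!^2\qquad\text{for }|x|\le1/10. \tag{4.1}$$
We call $f$ *Gevrey* if $|\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!^2$. This class contains cutoffs and partitions of unity.

The next two lemmas are proved in section 7.

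**Lemma 1.** *Admissible series, smeared with compactly supported Gevrey functions, are mutually local operators on a common invariant domain containing the vacuum. Their connected Euclidean correlators are absolutely convergent sums of Wick graphs, and are regular.*

**Lemma 2.** *Let $r\ge2$, and let $F$ be a regular function with values in $V^{\otimes r}\otimes\mathbb C$ and with the symmetries of a correlator. There is a Hermitian covariant admissible series $W$, homogeneous of degree $r-1$, such that as $\lambda\to0$*
$$\langle W(\lambda x_1)\varphi(\lambda x_2)\cdots\varphi(\lambda x_r)\rangle_{conn}=F(\lambda x)+O(1).$$

### 4.1 Summing the perturbative series

We first represent (1.1) by a regular function, as in Borel's lemma. Choose a Gevrey function $\eta$ supported in $[1/2,2]$ with $\sum_{q\in\mathbb Z}\eta(2^qt)=1$ for $t>0$. Choose a Gevrey function $\chi$ equal to $0$ below $1$ and to $1$ above $2$. Set
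$$\theta_n(z)=\eta(|z|)\prod_{i<j}\chi(n|z_{ij}|),\qquad\text{so that}\quad |\partial^\alpha\theta_n|\le C(Cn)^{|\alpha|}|\alpha|!^2. \tag{4.2}$$

Let $T_i(x)=|x|^{-\Sigma}L^{-\delta_i}(\log L)^{\delta_i'}F_i(x/|x|)$, with $L=\log(1/|x|)$. By analyticity there are constants $C_n$ such that, on the support of $\theta_n$, for $i\le n$ and $q\ge5$,
$$|\partial_z^\alpha T_i(2^{-q}z)|\le2^{q\Sigma}q^{1-\operatorname{Re}\delta_i}C_n^{|\alpha|+1}|\alpha|!\,.$$
Let $n(q)\to\infty$ so slowly that $n(q)\le q$ and $C_{n(q)}\le q$ for $q\ge q_0$. Define
$$T^{(r,k)}(x)=\sum_{q\ge q_0}\theta_{n(q)}(2^qx)\sum_{i\le n(q)}T_i(x).$$

At most three values of $q$ contribute at each point, and they satisfy $2^q\le2/d$. So $T^{(r,k)}$ is regular. On a compact set of shapes $x/|x|$, the factors $\chi$ equal one for small $|x|$. The terms with $i\ge I$ contribute $O(|x|^{-\Sigma}L^{3-\min_{i\ge I}\operatorname{Re}\delta_i})$. Hence $T^{(r,k)}$ has the expansion (1.1). Averaging over the symmetries of a correlator preserves both properties.

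### 4.2 Proof of Theorem 1

The order $k=0$ was treated in section 3. Suppose that $W^{(1)},\dots,W^{(k-1)}$ have been constructed, and are admissible, Hermitian and covariant.

A graph of order $\kappa^k$ that contains $W^{(k)}$ has $\varphi$ at every other point. If it is connected, it is a star centred on $W^{(k)}$, and it involves only the part $W^{(k)}_{[r-1]}$ of degree $r-1$. Therefore
$$G^{(r,k)}=\sum_{i=1}^r\big\langle\varphi(x_1)\cdots W^{(k)}_{[r-1]}(x_i)\cdots\varphi(x_r)\big\rangle_{conn}+X^{(r,k)}, \tag{4.3}$$
where $X^{(r,k)}$ involves only operators already constructed. It has the symmetries of a correlator, and it is regular by Lemma 1.

For each $2\le r\le k+2$, choose $W^{(k)}_{[r-1]}$ by Lemma 2 with
$$F=\frac1r\big(T^{(r,k)}-X^{(r,k)}\big).$$
By permutation symmetry each star in (4.3) equals $F+O(1)$. Hence $G^{(r,k)}=T^{(r,k)}+O(1)$. After multiplication by $\lambda^\Sigma$, the error is smaller than every power of $1/L$.

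A graph of order $\kappa^k$ on $r$ points has at most $(k+r)/2$ lines, while a connected graph needs at least $r-1$. So $G^{(r,k)}=0$ for $r>k+2$, as required, and the induction is complete.

For $r=k+2$ every connected graph is a tree. Each of its lines carries the momentum of a different channel, so its Fourier transform is rational with simple one-particle poles. Locality follows from Lemma 1. ∎

### 4.3 Proof of the Corollary

The operators (1.3) are local functions of free fields, so the particles do not scatter. This is also visible in the graphs. A tree on $r\ge3$ points has a vertex that is not a leaf, and it has no pole in the momentum entering there.

Now take finitely many further massive fields, with a polynomial interaction whose $n$-point vertices are of order $\kappa^{n-2}$. Add to (1.3) any Hermitian covariant linear combination $\mathcal O'$ of these fields and their derivatives. The connected correlators of the two sectors add.

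By (3.3), the leading two-point correlator of $\mathcal O'$ is suppressed by $\lambda^2$. Its tree correlators are Euclidean values of tempered Wightman functions obeying the spectral condition. Choose a time axis along which every $x_{ij}$ has a component of size at least $cd$. The correlators are then holomorphic and $O(d^{-C})$ in a polydisc of radius proportional to $d$ [11], so they are regular.

Include them in $X^{(r,r-2)}$, and run the induction for $k=r-2$. This involves only the top-degree parts of the $W^{(k)}$. The expansion (1.1) is recovered, and the amplitudes are those of the added Lagrangian. ∎

## 5 Asymptotic three-point couplings of any spin

### 5.1 The dispersion relation

Put $u=(x_{23}^2,x_{31}^2,x_{12}^2)$ and $e(a)=a_1a_2+a_2a_3+a_3a_1$. The cubic tree graph is
$$Y_\mu=\int d^4y\prod_{i=1}^3\Delta_{\mu_i}(x_i-y)=\frac1{(4\pi)^4}\int_{\mathbb R_+^3}\frac{d^3t}{e(t)^2}\,e^{-t\cdot\mu-t\cdot u/4e(t)},$$
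by Schwinger parameters and Gaussian integration. The map $a=t/4e(t)$ is an involution. It satisfies $16\,e(a)e(t)=1$ and preserves $\prod dt_i/t_i$. Thus
$$Y_\mu=\frac1{64\pi^4}\int_{\mathbb R_+^3}\frac{d^3a}{e(a)}\,e^{-a\cdot u-t\cdot\mu},\qquad t=\frac a{4e(a)}. \tag{5.1}$$

For the tensor structures put $y=(x_{13},x_{23})$. We use separation of variables [12]. For $k$ vectors in $\mathbb R^n$ with $n\ge2k-1$, multiplication identifies the polynomial ring with the tensor product of two spaces: the polynomials in the scalar products, and the polynomials annihilated by every $\partial_{y_i}\cdot\partial_{y_j}$. We call the latter harmonic.

For $n=4$ and $k=2$, it follows that the covariant polynomials with the indices of our three operators have a finite basis $\mathcal T_\tau(y)$ over $\mathbb C[u]$. Each $\mathcal T_\tau$ is harmonic and homogeneous, of degree $n_\tau$. Their span is invariant under the action of $GL(2)$ on the pair $y$.

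The values $\mathcal T_\tau(y)$ are linearly independent for generic $y$. Otherwise a minimal linear relation, with one coefficient normalized to one, would have invariant rational coefficients. That would contradict independence over $\mathbb C[u]$.

Write
$$G=\sum_\tau\mathcal T_\tau(\partial_y)G_\tau(u). \tag{5.2}$$
Let $\mathcal R^\tau_{\mathbf n}$ be the residue of the form factor $G_\tau$ at the triple pole $\mu_{\mathbf n}=(m_{n_1}^2,m_{n_2}^2,m_{n_3}^2)$. It is a product of three decay constants and an on-shell coupling, summed over degenerate states. We assume that $\sum_{|\mu_{\mathbf n}|\le M}|\mathcal R^\tau_{\mathbf n}|$ grows at most polynomially, where $|\mu|=\max_i\mu_i$.

A subtraction term is a polynomial in one $p_i^2$, with coefficients depending on the other two. For $i=3$ it is a sum of terms $((\partial_{y_1}+\partial_{y_2})^2)^jf(u_1,u_2)$, so it is a polynomial in $u_3$. All subtraction terms are therefore annihilated by a power of $\mathcal D=\partial_{u_1}\partial_{u_2}\partial_{u_3}$. By a *dispersion relation with finitely many subtractions* we mean that, on nondegenerate triangles,
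$$\mathcal D^KG_\tau=\sum_{\mathbf n}\mathcal R^\tau_{\mathbf n}\,\mathcal D^KY_{\mu_{\mathbf n}}\qquad\text{for all large }K. \tag{5.3}$$
The sum converges absolutely. Indeed, inserting $e^{-t\cdot\mu}\le K!\,(t_i\mu_i)^{-K}$ in (5.1) gives $\mathcal D^KY_\mu=O(|\mu|^{-K})$.

A *free UV limit* means that
$$\lambda^\Sigma\mathcal Z(\lambda)^{-1}G(\lambda x)\to G_0(x), \tag{5.4}$$
where $\mathcal Z$ is the product of the three renormalization factors and $G_0$ is a free-field correlator. The *rescaled residues* are
$$\varrho^\lambda_\tau(\mu)=\lambda^{\Sigma-n_\tau-2}\mathcal Z(\lambda)^{-1}\sum_{\mathbf n}\mathcal R^\tau_{\mathbf n}\,\delta^3(\mu-\lambda^2\mu_{\mathbf n}). \tag{5.5}$$
Since $Y_\mu(\lambda x)=\lambda^{-2}Y_{\lambda^2\mu}(x)$, these are the residues of the left side of (5.4).

### 5.2 Proof of Theorem 2, part 1

Write $a\cdot u=\sum A_{ij}\,y_i\cdot y_j$. Then
$$A=\begin{pmatrix}a_2+a_3&-a_3\\-a_3&a_1+a_3\end{pmatrix},\qquad A^{-1}=4\begin{pmatrix}t_1+t_3&t_3\\t_3&t_2+t_3\end{pmatrix}.$$
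Harmonicity removes all trace terms when $\mathcal T_\tau(\partial_y)$ acts on a Gaussian:
$$\mathcal T_\tau(\partial_y)e^{-a\cdot u}=\mathcal T_\tau(-2Ay)\,e^{-a\cdot u}=\sum_{\tau'}B_{\tau\tau'}(a)\,\mathcal T_{\tau'}(y)\,e^{-a\cdot u},$$
with $B$ polynomial. An identity between differential operators that holds on exponentials holds on all smooth functions. So the coefficient of $\mathcal T_{\tau'}(y)$ in $G$ is $\sum_\tau B_{\tau\tau'}(-\partial_u)G_\tau$.

Let $g^\lambda_{\tau'}(u)$ be this coefficient for the left side of (5.4), and let a hat denote the Laplace transform. Eqs. (5.1) and (5.3) give
$$\mathcal D^Kg^\lambda_{\tau'}=\frac1{64\pi^4}\int\frac{d^3a}{e(a)}(-a_1a_2a_3)^K\sum_\tau B_{\tau\tau'}(a)\,\hat\varrho^\lambda_\tau(t)\,e^{-a\cdot u}. \tag{5.6}$$

By Wick's theorem, $G_0$ is a covariant polynomial divided by a power of $u_1u_2u_3$. Its coefficients $g^0_\tau$ are thus Laurent polynomials. Define $\psi_\tau(a)$ by replacing each monomial $\prod u_i^{-k_i}$ of $g^0_\tau$ by $\prod a_i^{k_i-1}/(k_i-1)!$ if all $k_i\ge1$, and by zero otherwise. For large $K$, $\mathcal D^Kg^0_\tau$ is the Laplace transform of $(-a_1a_2a_3)^K\psi_\tau$.

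A bounded family of tempered distributions has a convergent subsequence along any sequence $\lambda\to0$. Call the limit $\varrho^0_\tau$. All supports lie in the positive octant, so the Laplace transforms converge pointwise. They also obey the uniform bound
$$|\hat\varrho^\lambda_\tau(t)|\le C\Big(1+\sum_i(t_i+t_i^{-1})\Big)^C.$$
Since $e(a)\ge3(a_1a_2a_3)^{2/3}$, dominated convergence applies to (5.6) for large $K$.

By (5.4), the left side of (5.6) tends to $\mathcal D^Kg^0_{\tau'}$ as a distribution on an open set of $u$. Analyticity in $u$ and uniqueness of the Laplace transform then give
$$\sum_\tau B_{\tau\tau'}(a)\,\hat\varrho^0_\tau(t)=64\pi^4e(a)\,\psi_{\tau'}(a).$$
Multiply by $\mathcal T_{\tau'}(y)$, sum over $\tau'$, and replace $y$ by $-\frac12A^{-1}y$. The result is
$$\sum_\tau\hat\varrho^0_\tau(t)\,\mathcal T_\tau(y)=64\pi^4e(a)\sum_\tau\psi_\tau(a)\,\mathcal T_\tau\big(-\tfrac12A^{-1}y\big). \tag{5.7}$$
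This determines the limit, so the whole family converges.

By (5.7), each $\hat\varrho^0_\tau$ is a finite sum of monomials in $t$ times powers $e(t)^{-\beta}$ with integer $\beta\ge1$. To invert these, use the matrix gamma integral [13]. For real positive definite $2\times2$ matrices and $\beta>1/2$,
$$\int_{S>0}(\det S)^{\beta-3/2}e^{-\operatorname{tr}(S'S)}\,dS=\sqrt\pi\,\Gamma(\beta)\Gamma(\beta-\tfrac12)(\det S')^{-\beta}.$$
Take $S'=A^{-1}/4$ and $\mu=(S_{11},S_{22},S_{11}+S_{22}+2S_{12})$. Then $H=4\det S$, $\operatorname{tr}(S'S)=t\cdot\mu$, $\det S'=e(t)$ and $d^3\mu=2\,dS$. The duplication formula yields
$$\int H_+^{\beta-3/2}e^{-t\cdot\mu}\,d^3\mu=\pi\,\Gamma(2\beta-1)\,e(t)^{-\beta}. \tag{5.8}$$
Multiplication by $t_i$ corresponds to $\partial_{\mu_i}$. Hence $\varrho^0_\tau$ is a sum of derivatives of powers of $H_+$, and it is supported in $\mathcal C$. ∎

## 6 Asymptotic scalar amplitude

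### 6.1 The limit

A free correlator is rational, so $C_3\ne0$ forces $D$ to be even. In the scalar case $\mathcal T=1$ and $\psi=C_3(a_1a_2a_3)^{D/2-1}/\Gamma(D/2)^3$. Eq. (5.7) becomes
$$\hat\varrho^0(t)=C_3\,\frac{4^{4-3D/2}\pi^4}{\Gamma(D/2)^3}\,(t_1t_2t_3)^{D/2-1}e(t)^{2-3D/2}.$$
Together with (5.8), this proves part 2.

Each successive derivative in (1.4) acts on a function that vanishes on the boundary of $\mathcal C$, so no boundary terms arise. Thus $\varrho_D$ is a polynomial times $H_+^{-1/2}$. It is locally integrable and homogeneous of degree $3D/2-4$. Setting $D=2$ gives a multiple of the inverse area of the mass triangle, as in [10].

### 6.2 A cubic Lagrangian that attains the limit

Let $Z(m)$ be smooth and positive, and proportional to $g(m)^{\gamma_0/\beta_0}$ for large $m$. Here $g$ is the running coupling, and $\gamma_0$ and $\beta_0$ are the one-loop coefficients in the conventions of [2]. The perturbative result to be matched is
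$$G(\lambda x)=C_3Z(1/\lambda)^3\lambda^{-3D}(u_1u_2u_3)^{-D/2}\big(1+O(1/L)\big). \tag{6.1}$$

Let $I_n=(m_{n-1}^2,m_n^2]$, with $m_0=0$ and one state kept at each level. Take $\mathcal O=\sum f_n\phi_n$, with the decay constants of [2, 3],
$$f_n\propto m_n^{D-2}Z(m_n)|I_n|^{1/2}.$$
Take the Euclidean interaction $-\frac\kappa{3!}\sum g_{\mathbf n}\phi_{n_1}\phi_{n_2}\phi_{n_3}$, with
$$f_{n_1}f_{n_2}f_{n_3}\,g_{\mathbf n}=\mathcal R_{\mathbf n}=C_3\,Z\big(|\mu_{\mathbf n}|^{1/2}\big)^3\int_{I_{n_1}\times I_{n_2}\times I_{n_3}}\varrho_D\,d^3\mu. \tag{6.2}$$

Rescale the cells by $\lambda^2$, and let $\mu^*$ be the upper corner of the cell containing $\mu$. The tree correlator $G=\sum\mathcal R_{\mathbf n}Y_{\mu_{\mathbf n}}$ then satisfies
$$\frac{\lambda^{3D}G(\lambda x)}{C_3Z(1/\lambda)^3}=\int\varrho_D(\mu)\,\zeta(\mu)\,Y_{\mu^*}(x)\,d^3\mu,\qquad\zeta=\frac{Z(|\mu^*|^{1/2}/\lambda)^3}{Z(1/\lambda)^3}. \tag{6.3}$$

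Treat separately the masses above and below $\lambda^{-1/2}$. Above, use (1.2) and $|d\log Z/d\log m|\le C/L$. Below, the rescaled squared masses are $O(\lambda)$, and the ratios of $Z$ factors are at most $L^C$. This gives
$$0\le\mu_i^*-\mu_i\le\epsilon\,(1+|\mu|),\qquad|\zeta-1|\le\frac CL\big(|\mu|^{1/2}+|\mu|^{-1/2}\big), \tag{6.4}$$
with $\epsilon$ smaller than every power of $1/L$.

On $\mathcal C$ the two largest $\mu_i$ are at least $|\mu|/4$. Also $e(a)\le(a_i+a_j)(a_1+a_2+a_3)$ for $i\ne j$. Hence $t\cdot\mu\ge|\mu|/[16(a_1+a_2+a_3)]$.

Insert this in (5.1). For the difference of two graphs, use also $1-e^{-v}\le v^{1/4}$ and the local integrability of $e(a)^{-5/4}$. We get, on $\mathcal C$,
$$Y_\mu\le Ce^{-c\sqrt{|\mu|}},\qquad0\le Y_\mu-Y_{\mu^*}\le C\epsilon^{1/4}e^{-c\sqrt{|\mu|}}.$$

So (6.3) converges absolutely, without subtractions, and equals $\int\varrho_DY_\mu\,d^3\mu+O(1/L)$. By (5.1) and the formula for $\hat\varrho^0$, this last integral is $(u_1u_2u_3)^{-D/2}$. This proves (6.1). The bound on $\zeta$ also shows that the rescaled residues are bounded, which completes part 3.

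For large mass triangles of fixed nondegenerate shape at which $\varrho_D\ne0$, Eq. (6.2) gives, up to a constant,
$$g_{\mathbf n}\sim\frac{\varrho_D(\mu_{\mathbf n})}{(m_{n_1}m_{n_2}m_{n_3})^{D-2}}\prod_{i=1}^3\rho(m_{n_i}^2)^{-1/2}, \tag{6.5}$$
where $\rho(m_n^2)=1/|I_n|$ is the level density. The anomalous dimension cancels, as anticipated in [2].

### 6.3 Comparison with the massive triangle

The amplitude of [2] is a nonzero constant times $\prod_i\rho(m_i^2)^{-1/2}$ times the sum over permutations of an on-shell triangle. In Feynman parameters that triangle is
$$\mathcal I=\int_{\alpha_i\ge0}\frac{d^3\alpha\ \delta(1-\sum\alpha_i)}{\alpha_1(1-\alpha_2)m_1^2+\alpha_2(1-\alpha_3)m_2^2+\alpha_3(1-\alpha_1)m_3^2}.$$
The denominator lies between $\sum\alpha_i^2m_i^2$ and $\max m_i^2$. By the inequality of the means,
$$\frac c{\max m_i^2}\le\mathcal I\le\frac C{(m_1m_2m_3)^{2/3}}.$$

Multiply by the decay constants and rescale. The upper bound, with the estimate on ratios of $Z$ factors used in (6.4), shows that the rescaled residues are bounded. The lower bound shows that they have a fixed sign and keep a nonzero weight in every ball inside the decay region. This contradicts part 1, and proves part 4. ∎

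## 7 Estimates for the Wick series

The convergence proof follows the usual treatment of Wick series [8]. The approximation step combines a Hermite expansion with rational approximation by prescribed poles.

### 7.1 Proof of Lemma 1

Rotate $y$ onto the time axis and use the on-shell representation of the propagator. Each derivative costs at most $\sqrt2$ times the energy. Splitting the exponential into two equal factors gives
$$|\partial^\alpha\Delta_{m^2}(y)|\le(|\alpha|+1)!\,(C/|y|)^{|\alpha|+2}e^{-m|y|/2}.$$

Consider the Wick graphs of $W_{q_1},\dots,W_{q_r}$, and let $q=\max q_i$. They have a bounded number of lines and at most $Cq^c$ derivatives. At least one line has mass at least $2^q$. Apply a further derivative $\partial^\beta$, and use $(a+b)!\le2^{a+b}a!\,b!$. The sum of these graphs is then bounded by
$$|\beta|!\,(C/d)^{|\beta|}\exp\big(Cq^{c+1}\max(1,\ell)-2^{q-1}d\big).$$
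There are at most $q^r$ choices of the $q_i$. For large $\ell$ the negative term dominates once $q\ge4\ell$. So the sum converges and satisfies (4.1).

In Minkowski space, the test functions obey $|\tilde f(p)|\le Ce^{-c\sqrt{|p|}}$. In a Wightman graph all lines have positive energy $E_e$. The lines that cross a gap between consecutive operators carry a partial sum of the external momenta. Hence $E_e\le\sum_i|p_i|$ for every line, and the test functions supply a factor $\exp(-c\sum_e\sqrt{E_e})$.

After integration over the mass shells, the smeared graphs are bounded by $\exp(Cq^{c+1}-c\,2^{q/2})$. Apply this to $2r$ operators. It shows that the vectors $W_{q_1}(f_1)\cdots W_{q_r}(f_r)|0\rangle$ are absolutely summable in norm.

Their sums span an invariant domain. The operators are well defined on it, because their formal adjoints are admissible too. Local commutativity passes from the Wick polynomials to the limit, and so do covariance and Hermiticity when present. ∎

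### 7.2 A Gaussian from massive propagators

Let $\gamma(z)=(4\pi)^{-2}e^{-z^2/4}$, whose Fourier transform is $e^{-p^2}$. In this subsection masses are measured in units of $2^q$.

**Lemma 3.** *Fix $c$, and let $h\le q^c$ be a sufficiently large integer. There are auxiliary levels $\mu_{\nu j}\in[h^6,h^6+1]$, and coefficients with $\sum|c_{\nu j}|\le e^{h^7}$, such that*
$$\Gamma(z)=\sum_{\nu,j}c_{\nu j}P_\nu(-i\partial)\Delta_{\mu_{\nu j}}(z)$$
*satisfies $|\partial^\alpha(\Gamma-\gamma\mathbf 1_V)|\le e^{-h}$ for $z\ne0$ and $|\alpha|\le h$.*

*Proof.* Put $n=h^6$ and fix $\nu$. For $j=1,\dots,n$ choose a level $\mu_j$ in $[n+\frac{2j-1}{2n},\,n+\frac jn]$. This is possible by (1.2), because the relative lengths of these intervals are at least an inverse power of $q$. The chosen levels are at least $1/2n$ apart, and $0\le1-\sum\mu_j^{-1}\le1/n$.

Let
$$E(\xi)=e^{-\xi}\prod_{j=1}^n(1+\xi/\mu_j).$$
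The inequality $|(1+v)e^{-v}|\le e^{|v|^2/2}$ gives $|E|\le5$ on the disc $|\xi|\le h^3$. Also $0\le E\le1$ for $\xi\ge0$.

Let $E_h$ be the Taylor polynomial of $E$ of degree $h-1$. Cauchy's estimates give
$$|E-E_h|\le11\,(2\xi/h^3)^h\qquad\text{for all }\xi\ge0.$$
For $\xi\le h^3/2$ this follows by summing the tail. For larger $\xi$ it follows by bounding $E$ and $E_h$ separately.

The rational function $R_\nu=E_h/\prod_j(1+\xi/\mu_j)$ therefore satisfies
$$|R_\nu(\xi)-e^{-\xi}|\le11\,(2\xi/h^3)^h\Big(1+\frac\xi{n+1}\Big)^{-n}.$$
For $k\le(n-3)/2$, the beta integral gives $\int_0^\infty\xi^k(1+\frac\xi{n+1})^{-n}d\xi\le2^{k+1}k!$. Hence, for $|\alpha|\le h$,
$$\int d^4p\,|p|^{|\alpha|}\,\big|R_\nu(p^2)-e^{-p^2}\big|\le C\,(8/h^3)^h(2h+1)!\le(C/h)^h. \tag{7.1}$$

Let $\Pi$ be the Taylor polynomial of $e^{-\xi}$ of degree $w-1$, with $\Pi=0$ if $w=0$. The function $(R_\nu-\Pi)/\xi^w$ is regular at zero and vanishes at infinity. So
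$$\frac{R_\nu(\xi)-\Pi(\xi)}{\xi^w}=\sum_j\frac{c_{\nu j}}{\xi+\mu_{\nu j}}.$$
The separation of the poles gives $\sum|c_{\nu j}|\le e^{Cn\log n}\le e^{h^7}$.

By (3.1), the Fourier transform of $\Gamma$ is
$$\big(e^{-p^2}-\Pi(p^2)\big)\mathbf 1_V+\sum_\nu\frac{P_\nu(p)}{(p^2)^w}\big(R_\nu(p^2)-e^{-p^2}\big).$$
The polynomial $\Pi$ is a contact term, and each $P_\nu/(p^2)^w$ is bounded. The claim follows from (7.1). ∎

### 7.3 Proof of Lemma 2

*Localization in scale.* Set $z_1=0$ and $F_q(z)=\theta_q(z)F(2^{-q}z)$. These functions are supported in a fixed ball, and on their supports $\ell\le Cq$. Let $\mathcal G(z)=\prod_{i=2}^r\gamma(z_i)$ and $U=F_q/\mathcal G$. By (4.1) and (4.2), for some integer $b\ge1$ and all large $q$,
$$|\partial^\alpha U|\le e^{q^b}q^{b|\alpha|}|\alpha|!^2.$$
Optimizing over $\alpha$ bounds the Fourier transform:
$$|\tilde U(\omega)|\le Ce^{q^b}\exp\big(-c\sqrt{|\omega|/q^b}\big).$$

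*Expansion in derivatives of the Gaussian.* Choose $\Omega=q^{3b+6}$, $J=\Omega^3$ and $h=J^3$. Discarding the frequencies $|\omega|>\Omega$ changes $F_q=U\mathcal G$ by at most $e^{-q^2}$.

For the remaining frequencies, replace $e^{i\omega\cdot z}$ by its Taylor polynomial of degree $J-1$. Since
$$\sup_z\frac{(\Omega|z|)^J}{J!}\,\mathcal G(z)\le\big(C\Omega/\sqrt J\big)^J\le e^{-J},$$
this costs at most another $e^{-q^2}$.

The result is a polynomial times $\mathcal G$. Its coefficients have total modulus at most $e^{C\Omega}$. For each coordinate $z^A$, with unit multi-index $e_A$, we have
$$z^A\partial^\alpha\gamma=-2\,\partial^{\alpha+e_A}\gamma-\alpha_A\,\partial^{\alpha-e_A}\gamma .$$
Repeated use of this identity puts the result in the form
$$\sum_{|\alpha|<J}c_\alpha\prod_{i=2}^r\partial^{\alpha_i}\gamma(z_i),\qquad c_\alpha\in V^{\otimes r}\otimes\mathbb C,\quad\sum|c_\alpha|\le e^{J^2}.$$

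*Replacement by propagators.* With $\Gamma$ from Lemma 3, put
$$S_q(z)=\sum_\alpha\big(\mathbf 1\otimes\partial^{\alpha_2}\Gamma(z_2)\otimes\dots\otimes\partial^{\alpha_r}\Gamma(z_r)\big)\,c_\alpha .$$
Since $|\partial^\alpha\gamma|\le(CJ)^J$, the replacement costs at most $e^{J^2}(CJ)^{rJ}e^{-h}\le e^{-q^2}$. Therefore, for $q\ge q_0$,
$$|S_q-F_q|\le3e^{-q^2}\qquad\text{at all distinct points}. \tag{7.2}$$

*Construction of the operator.* By (3.5), each column of $\partial^{\alpha_i}\Gamma$, evaluated at $2^q(x_i-x_1)$, is the contraction of $\varphi(x_i)$ with a local linear field at $x_1$. Let $W_q$ be the Wick product of these fields, summed with coefficients $c_\alpha/(r-1)!$.

The star correlator of $W_q$ is $S_q(2^qx)$, symmetrized in the last $r-1$ points. Since $F_q$ is symmetric, (7.2) still holds. The series $W=\sum_{q\ge q_0}W_q$ is admissible, because $J$ and $h$ are powers of $q$.

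Average the coefficient tensors of $W_q$ over $SO(4)$, which by complexification makes $W_q$ Lorentz covariant. Then take the Hermitian part. These operations act on the star correlator by symmetries of $F_q$, so they preserve (7.2). They increase the sum of the moduli of the coefficients by a factor of at most $C^{J}$, so they preserve admissibility.

Summing (7.2) over $q$ gives
$$\langle W(x_1)\varphi(x_2)\cdots\varphi(x_r)\rangle_{conn}=F(x)\sum_{q\ge q_0}\theta_q(2^qx)+O(1).$$
On any compact set of shapes the sum equals one for small $|x|$. ∎
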